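\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On global convergence in two-locus systems with selection,\\ recombination, mutation, and migration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Selection, recombination, mutation, and immigration at two diallelic loci lead to a polynomial ODE on a tetrahedron.
We show that, for haploid selection with arbitrary fitnesses, its flow contracts a suitable area in logarithmic coordinates.
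Consequently there are no cycles, and every solution converges to an equilibrium unless a whole edge of the tetrahedron is at rest.
The same holds for an open set of diploid fitnesses.
For the continent-island model, we determine the migration rates for which the polymorphic equilibrium is globally stable, at every recombination rate and with arbitrary epistasis.

\medskip
\noindent
{\bf Keywords:} two-locus model $\cdot$ continent-island model $\cdot$ Dulac function $\cdot$ compound matrix $\cdot$ global stability
\end{abstract}

\section{Introduction}

The model with two loci and two alleles is the simplest one in which recombination interacts with selection~\cite{buerger:2000}.
For diploid organisms, it is known to admit cycles~\cite{hastings:1981,akin:1982},
and so does the diploid selection-mutation equation~\cite{hofbauer:1985}.
For haploid organisms, selection and recombination alone were studied by Feldman~\cite{feldman:1971} and Rutschman~\cite{rutschman:1994}.
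Once mutation is added, several stable equilibria can coexist~\cite{baake:wiehe:1997,park:krug:2011}.

B\"urger and Akerman~\cite{buerger:akerman:2011} considered two linked loci under additive selection on an island that receives migrants from a continent,
and they found all equilibria explicitly.
Bank et al.~\cite{bank:2012} added epistasis in order to study Dobzhansky-Muller incompatibilities.
The conclusions drawn from these models rest on the expectation that all solutions converge to equilibria.
To our knowledge, this has been proved only in special regimes,
such as complete linkage, linkage equilibrium, or weak migration, and in perturbations of them;
see the survey~\cite{buerger:2014}.
For general parameters, it has remained open whether a haploid two-locus system with mutation or migration can oscillate.

Our main result answers this question in continuous time.
There are no cycles, whatever the fitnesses, the mutation rates, and the composition of the continent.
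Moreover, apart from a degenerate case which cannot occur in the presence of migration, every solution converges.
The result extends to diploids with a certain type of dominance.
As an application, we obtain the global dynamics of the continent-island model in~\cite{buerger:akerman:2011} and of the haploid model in~\cite{bank:2012}.

The proof is a Bendixson-Dulac test in dimension three.
We project the state space onto six planes, weight each projection with the classical Dulac function $1/(uv)$,
and measure a surface element by the largest of the six resulting areas.
Haploid selection preserves this quantity, and none of the other forces increases it.
That contraction of area forces convergence goes back to Smith~\cite{smith:1986} and to Muldowney and Li~\cite{muldowney:1990,li:muldowney:1995}.
Polyhedral norms were used for this purpose in reaction networks by Angeli et al.~\cite{angeli:2022}.
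The new ingredient is the choice of coordinates and norm for which recombination is contracting (Lemma~\ref{lem:rec}).

Section~\ref{sec:model} introduces the model.
The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Two-locus systems as ODEs on a tetrahedron} \label{sec:model}

Let $x_1,x_2,x_3,x_4$ be the frequencies of the haplotypes $AB$, $Ab$, $aB$, $ab$.
The state space is the tetrahedron $\Delta=\{x\in\R^4 \mid x_i\ge0,\ \sum_i x_i=1\}$.
The frequencies of the alleles $A$ and $B$ and the linkage disequilibrium are
\[
p=x_1+x_2, \qquad q=x_1+x_3, \qquad D=x_1x_4-x_2x_3=x_1-pq .
\]
Two haplotypes are {\em neighbours} if they differ at exactly one locus.
We write
\[
\cS=\big\{\{1\},\{2\},\{3\},\{4\},\{1,2\},\{3,4\},\{1,3\},\{2,4\}\big\}
\]
for the family of singletons and pairs of neighbours.
For $v\in\R^4$ and $S\in\cS$, we put $v_S=\sum_{i\in S}v_i$.
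Further, $\one_S$ is the indicator vector of $S$, $e_i=\one_{\{i\}}$, $\one=(1,1,1,1)$, and $\eta=(1,-1,-1,1)$.

We consider the ODE
\begin{equation} \label{ode}
\dot x_i = x_i(W_i-\overline W)+\sum_{j\ne i}(\mu_{ji}x_j-\mu_{ij}x_i)-\eta_i\, rD, \qquad i=1,\dots,4,
\end{equation}
where
\[
W_i=w_i-\sum_{S\in\cS,\ i\in S}h_S\,x_S \quad\text{and}\quad \overline W=\sum_i x_iW_i .
\]
Here $r>0$ is the recombination rate, $w_i\in\R$, $\mu_{ij}\ge0$, and $h_S\ge0$.
The tetrahedron and its interior are forward invariant.

If all $h_S$ vanish, then \eqref{ode} is the {\em haploid} model with arbitrary fitnesses $w_i$.
The rates $\mu_{ij}$ of mutation from $i$ to $j$ are arbitrary as well; in particular, the loci need not mutate independently.
Immigration at rate $m$ from a continent with haplotype frequencies $\pi\in\Delta$ contributes $m(\pi_i-x_i)$ to $\dot x_i$.
This amounts to adding $m\pi_i$ to each $\mu_{ji}$, so it is included.

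For general $h_S$, the ODE~\eqref{ode} is the continuous-time {\em diploid} model in which the genotype $ij$ has fitness
\begin{equation} \label{diploid}
w_i+w_j-\sum_{S\in\cS,\ i,j\in S}h_S .
\end{equation}
This covers all non-epistatic schemes in which, at each locus, the heterozygote is at least as fit as the mean of the two homozygotes.
Examples are overdominance and partially recessive deleterious alleles.
The quadratic forms $v\mapsto v_S^2$ span all quadratic forms on the hyperplane $\sum_i v_i=0$.
Hence the matrices~\eqref{diploid} contain an open set of symmetric matrices.

We leave aside haploid selection without any further force.
That is, we assume throughout that
\begin{equation} \label{standing}
\text{at least one of the numbers $\mu_{ij}$, $h_S$ is positive.}
\end{equation}

\section{Main results} \label{sec:results}

The map $x\mapsto(\log x_i)_i$ is a diffeomorphism from the interior of $\Delta$ onto $T=\R^4/\R\one$.
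We denote the flow of~\eqref{ode} in these coordinates by $\varphi_t$, $t\ge0$.
The exterior product of $\phi,\psi\in T$ is identified with the vector $\nu=\phi\wedge\psi\in\R^4$ given by
\[
\nu\cdot\chi=\det(\one,\phi,\psi,\chi) \quad\text{for all } \chi\in\R^4 .
\]
Thus $\Lambda^2T=\{\nu\in\R^4\mid\sum_i\nu_i=0\}$. We equip this space with the norm
\begin{equation} \label{norm}
\|\nu\|=\max_{S\in\cS}|\nu_S| .
\end{equation}
Up to sign, each $\nu_S$ is the value of a form $\frac{du\wedge dv}{uv}$, where $u$ and $v$ are ratios of haplotype frequencies.
For instance, $(u,v)=(x_2/x_4,x_3/x_4)$ for $S=\{1\}$, and $(u,v)=(x_1/x_2,x_3/x_4)$ for $S=\{1,2\}$.

We begin with the contraction of area.

\begin{prop} \label{prop:area}
Let $\xi\in T$, and let $\phi,\psi\in T$ be linearly independent.
Then the function
\[
t\mapsto\|D\varphi_t(\xi)\phi\wedge D\varphi_t(\xi)\psi\|
\]
is strictly decreasing for $t\ge0$.
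\end{prop}

In particular, Andronov-Hopf bifurcations do not occur, and local stability is decided by one sign.

\begin{cor} \label{cor:local}
Let $J$ be the $3\times3$ Jacobian matrix at an interior equilibrium of the ODE~\eqref{ode}.
Then the sum of any two of its three eigenvalues has negative real part.
If $\det J<0$, the equilibrium is a hyperbolic sink.
If $\det J>0$, it is a hyperbolic saddle with one unstable direction.
\end{cor}

We now turn to the global behavior.

\begin{thm} \label{thm:conv}
For the ODE~\eqref{ode}, the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item Every periodic solution in $\Delta$ is constant.
\item If no edge of $\Delta$ consists entirely of equilibria, then every solution in $\Delta$ converges to an equilibrium as $t\to\infty$.
\end{enumerate}
\end{thm}

A vertex $e_i$ is an equilibrium only if $\mu_{ij}=0$ for all $j$.
Hence the assumption in~(ii) is satisfied whenever at least three haplotypes have a positive outgoing rate.
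This is the case for immigration from any continent, and also for mutation at both loci, whether one-way or two-way.
If the matrix $(\mu_{ij})$ is irreducible, all equilibria are interior, and an equilibrium which is unique attracts the whole of $\Delta$.

\medskip
\noindent{\bf Remark.}
By Akin's examples~\cite{akin:1982}, Theorem~\ref{thm:conv} fails for general diploid fitnesses, so some restriction such as~\eqref{diploid} is needed.
We make no claim about discrete generations, or about more loci or alleles.
\medskip

Finally, we consider the haploid continent-island model with a continent fixed for $ab$,
\begin{equation} \label{ci}
\dot x_i=x_i(w_i-\overline w)-\eta_i\,rD+m(\delta_{i4}-x_i), \qquad \overline w=\sum_i w_ix_i, \qquad m>0 .
\end{equation}
By Theorem~\ref{thm:conv}, all its solutions converge, for all fitnesses.
We describe their limits when $AB$ is fitter on the island than the two recombinant types.
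After normalizing $w_4=0$ and possibly exchanging the loci, this means $w_1>w_3\ge w_2$.
Let
\[
\al=w_1-w_3, \qquad \be=w_1-w_2, \qquad \eps=w_1-w_2-w_3 .
\]
Then $0<\al\le\be$, and the epistasis $\eps$ can have either sign.
The model in~\cite{buerger:akerman:2011} is the case $\eps=0$.
After renaming the alleles, the haploid incompatibility model in~\cite{bank:2012} has $\eps>0$.
We put $u_0=\min(r,\al)$,
\[
\Phi(u)=\frac ur\Big(w_1+r-2u-\frac{\eps}{\al\be}\,u(r-u)\Big),
\]
and
\begin{equation} \label{thresholds}
m_0=\Phi(u_0)=
\begin{cases}
w_1-r, & \text{if } r\le\al,\\[1ex]
\dfrac{\al\, w_3\,(\be+r-\al)}{\be\, r}, & \text{if } r>\al,
\end{cases}
\qquad\qquad
m_1=\max_{0\le u\le u_0}\Phi(u).
\end{equation}

\begin{thm} \label{thm:ci}
For the ODE~\eqref{ci}, assume $w_4=0$ and $w_1>w_3\ge w_2$.
Then the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item The interior equilibria correspond bijectively to the solutions of $\Phi(u)=m$ with $0<u<u_0$. There are at most two of them.
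\item If $m<m_0$, there is exactly one interior equilibrium. It is asymptotically stable and attracts the whole interior of $\Delta$.
\item If $m_0<m<m_1$, there are two interior equilibria, a sink and a saddle.
Every solution converges to one of them or to a boundary equilibrium.
If $m\ne w_3$, one of the boundary equilibria is a sink as well.
\item If $m>m_1$, every solution converges to a boundary equilibrium.
\end{enumerate}
\end{thm}

For $\eps=0$, the equilibria and the critical migration rates are due to~\cite{buerger:akerman:2011},
and for incompatibilities they were investigated in~\cite{bank:2012}.
The point of Theorem~\ref{thm:ci} is that the description is global and holds for every $r>0$.

\section{Proofs} \label{sec:proofs}

\subsection{Contraction of area: Proposition~\ref{prop:area} and Corollary~\ref{cor:local}}

\subsubsection{The variational equation}

In logarithmic coordinates, terms that do not depend on $i$ can be dropped.
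Hence \eqref{ode} becomes the vector field on $T$ with components
\begin{equation} \label{logfield}
f_i=w_i-\sum_{j\ne i}\mu_{ij}+\sum_{j\ne i}\mu_{ji}\frac{x_j}{x_i}-\sum_{S\ni i}h_Sx_S-\eta_i\,r\,\frac{D}{x_i}.
\end{equation}
The derivative of $x_j$ in the direction $\phi\in T$ is $x_j(\phi_j-x\cdot\phi)$.
The derivative of $f$ is therefore represented by a $4\times4$ matrix $J$ with $J\one=0$, which is a sum of terms of two kinds.
The first two terms in~\eqref{logfield} are constant and contribute nothing.

{\em Mutation and dominance} contribute terms of the form
\begin{equation} \label{rankone}
\phi\mapsto-c\,(\ell\cdot\phi)\,\one_R ,
\end{equation}
where $c>0$, $R\in\cS$, and $\ell$ is a probability vector supported on $R$ minus a probability vector supported on the complement of $R$.
Indeed, a rate $\mu_{ji}>0$ gives
\[
R=\{i\}, \qquad c=\mu_{ji}\,x_j/x_i, \qquad \ell=e_i-e_j ,
\]
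and a coefficient $h_R>0$ gives
\[
c=h_R\,x_R(1-x_R), \qquad \ell_k=\frac{x_k}{x_R} \text{ for } k\in R, \qquad \ell_k=-\frac{x_k}{1-x_R} \text{ for } k\notin R .
\]
By~\eqref{standing}, at least one term~\eqref{rankone} is present.

{\em Recombination} contributes $rJ^0$, where
\[
(J^0\phi)_i=\frac{\eta_i}{x_i}\,(D\phi_i-\gamma\cdot\phi), \qquad
\gamma=(x_1x_4,\,-x_2x_3,\,-x_2x_3,\,x_1x_4)-Dx .
\]
We will use the identities
\begin{equation} \label{gamma}
\gamma_1=x_1(1-p)(1-q)>0, \qquad \gamma_1+\gamma_2=(1-p)D, \qquad \sum_i\frac{\eta_i\gamma_i}{x_i}=1 .
\end{equation}
By the last one,
\[
\tau:=\tr J^0=D\sum_i\frac{\eta_i}{x_i}-1 .
\]

Let $\phi$ and $\psi$ solve $\dot\phi=J\phi$ and $\dot\psi=J\psi$ along a solution.
Differentiating $\det(\one,\phi,\psi,\chi)$ and using $J\one=0$, we find that $\nu=\phi\wedge\psi$ satisfies
\[
\dot\nu=L\nu, \qquad L=(\tr J)\,I-J^{\mathsf T}.
\]
The operator $L$ depends linearly on $J$.
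A term~\eqref{rankone} has trace $-c$ and contributes
\begin{equation} \label{Lrankone}
c\,(\nu_R\,\ell-\nu)
\end{equation}
to $L\nu$. Recombination contributes $rL^0\nu$, where
\begin{equation} \label{L0}
(L^0\nu)_k=\Big(\tau-\frac{\eta_kD}{x_k}\Big)\nu_k+\gamma_k\sum_i\frac{\eta_i\nu_i}{x_i}.
\end{equation}

\subsubsection{The estimate for recombination}

\begin{lem} \label{lem:rec}
Let $x$ lie in the interior of $\Delta$, and let $\nu\in\Lambda^2T$ and $S\in\cS$ satisfy $\nu_S=\|\nu\|=1$.
Then $(L^0\nu)_S\le0$. The inequality is strict unless $\nu=\pm\eta$.
\end{lem}

\begin{proof}
Renaming the alleles or exchanging the loci preserves the recombination term, the norm, and the set $\{\eta,-\eta\}$.
Hence it suffices to consider $S=\{1\}$ and $S=\{1,2\}$.

Let $S=\{1\}$ and $\sigma=\sum_i1/x_i$. From $x_1x_4=x_2x_3+D$, we obtain
\[
x_1x_4\,\sigma=1+D\Big(\frac1{x_2}+\frac1{x_3}\Big).
\]
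Thus $\tau-D/x_1=D/x_4-x_1x_4\sigma$. Since $\gamma_1=x_1x_4-Dx_1$, it follows that
\[
\tau-\frac D{x_1}+\gamma_1\sigma=\frac D{x_4}\,(1-x_1x_4\sigma)=-\frac{D^2}{x_4}\Big(\frac1{x_2}+\frac1{x_3}\Big).
\]
With $\nu_1=1$, Equation~\eqref{L0} becomes
\[
(L^0\nu)_1=-\frac{D^2}{x_4}\Big(\frac1{x_2}+\frac1{x_3}\Big)-\gamma_1\sum_i\frac{1-\eta_i\nu_i}{x_i}.
\]
As $\gamma_1>0$ and $|\nu_i|\le1$, this is non-positive, and it is negative unless $\nu=\eta$.

Let $S=\{1,2\}$. Then $\nu_1+\nu_2=1$ and $\nu_3+\nu_4=-1$.
Together with $|\nu_i|\le1$, this gives $\nu_1,\nu_2\in[0,1]$ and $\nu_3,\nu_4\in[-1,0]$.
By \eqref{gamma} and~\eqref{L0},
\[
(L^0\nu)_1+(L^0\nu)_2=-1+\sum_i\theta_i\,\frac{\eta_iD}{x_i},
\]
where
\[
\theta_i=1-p\,\nu_i \ \text{ for } i=1,2, \qquad \theta_i=1+(1-p)\,\nu_i \ \text{ for } i=3,4 .
\]
All $\theta_i$ lie in $[0,1]$.
Moreover, $\eta_iD/x_i<x_{5-i}$ for each $i$; for example, $D/x_1=x_4-x_2x_3/x_1$.
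Hence $\theta_i\eta_iD/x_i<x_{5-i}$, and the sum is less than $\sum_ix_i=1$.
\end{proof}

\subsubsection{Strict decrease of the norm}

Let $\nu_S=\|\nu\|=1$.
In~\eqref{Lrankone}, we have $|\nu_R|\le1$.
We also have $|\ell_S|\le1$, because $\ell$ is a difference of two probability vectors.
Hence the term~\eqref{Lrankone} contributes $c\,(\nu_R\ell_S-1)\le0$ to $(L\nu)_S$.
Together with Lemma~\ref{lem:rec}, we obtain
\begin{equation} \label{sub}
(L\nu)_S\le0, \quad\text{with strict inequality unless } \nu=\pm\eta .
\end{equation}

Next, we claim that $L\eta\ne0$ at every interior point.
Since $\|\eta\|=1$, the preceding estimates apply to $\nu=\eta_k\eta$ and $S=\{k\}$.
They show that every contribution to $\eta_k(L\eta)_k$ is non-positive.
The contribution of a term~\eqref{Lrankone} is $c\,(\eta_R\eta_k\ell_k-1)$.
Since $\sum_k|\ell_k|=2$, it is negative for at least one $k$. This proves the claim.

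Now let $\nu(t)$ be a non-zero solution of $\dot\nu=L\nu$.
The right derivative of $\|\nu(t)\|$ is the largest of the derivatives of those functions $\pm\nu_S(t)$ which attain the maximum in~\eqref{norm}.
By~\eqref{sub}, applied to $\pm\nu/\|\nu\|$, the norm is non-increasing.

Suppose that it is constant on an interval, say equal to $1$.
Finitely many closed sets $\{t\mid\nu_S(t)=\pm1\}$ cover this interval, so one of them contains a subinterval.
There $(L\nu)_S=0$, and \eqref{sub} gives $\nu(t)=\pm\eta$.
By continuity, $\nu$ is constant on the subinterval, which contradicts $L\eta\ne0$.
Proposition~\ref{prop:area} is proved.

Since the unit sphere of $\Lambda^2T$ is compact, the map induced by $D\varphi_1(\xi)$ on $\Lambda^2T$ has operator norm
\begin{equation} \label{kappa}
\kappa(\xi)<1 \quad\text{for every } \xi\in T ,
\end{equation}
and $\kappa$ is continuous.
At an equilibrium with eigenvalues $\lambda_1,\lambda_2,\lambda_3$, this map has the eigenvalues $e^{\lambda_i+\lambda_j}$, $i<j$.
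Hence $\operatorname{Re}(\lambda_i+\lambda_j)<0$.
In particular, at most one eigenvalue has non-negative real part, such an eigenvalue is real, and the product of the other two is positive.
Corollary~\ref{cor:local} follows.

\subsection{Convergence of all solutions: Theorem~\ref{thm:conv}}

\subsubsection{Precluding recurrence in the interior}

The following lemma is a version of the results in~\cite{smith:1986,li:muldowney:1995}, and the use of a surface of almost minimal area is taken from that line of work.
We give a direct proof, which needs neither a compact absorbing set nor the closing lemma.

\begin{lem} \label{lem:dulac}
If $y\in T$ is an $\omega$-limit point of a solution $\xi(t)$ in $T$, then $f(y)=0$.
\end{lem}

\begin{proof}
By a surface $\Sigma$ we mean a finite family of smooth maps $F\colon[0,1]^2\to T$.
Its area is the sum of the integrals of $\|\partial_1F\wedge\partial_2F\|$.
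We say that $\Sigma$ spans a closed, piecewise smooth curve $\Gamma$ if $\int_\Sigma d\vartheta=\oint_\Gamma\vartheta$ for all smooth $1$-forms $\vartheta$.
Every such curve is spanned by a cone.

Suppose $f(y)\ne0$.
Choose a linear form $\lambda$ on $T$ and a closed ball $K$ centered at $y$ such that $\lambda(f)>0$ on $K$.
Let $\chi\ge0$ be smooth and supported in $K$, with $\chi(y)>0$.
The form $\vartheta=\chi\,d\lambda$ satisfies $\vartheta(f)\ge0$ everywhere, and
\[
2c_0:=\int_0^1\vartheta(f)(\varphi_t(y))\,dt>0 .
\]
Choose times $t_n$ with $t_{n+1}\ge t_n+1$ and $\xi(t_n)\to y$.
Let $\Gamma_n$ consist of the orbit from $\xi(t_n)$ to $\xi(t_{n+1})$, followed by the straight segment $I_n$ back to $\xi(t_n)$.
The length of $I_n$ tends to zero, and the orbit contributes a non-negative integrand. Hence
\[
\oint_{\Gamma_n}\vartheta\ge c_0 \quad\text{for large } n .
\]

Let $a_n$ be the infimum of the areas of the surfaces spanning $\Gamma_n$, and let $\Sigma$ be such a surface.
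The form $d\vartheta$ vanishes outside $K$, and $|d\vartheta(\phi,\psi)|\le C\|\phi\wedge\psi\|$ for a constant $C$.
Hence the part of $\Sigma$ in $K$ has area at least $c_0/C$.
By~\eqref{kappa}, we have $\kappa<1$ everywhere and $\kappa_0=\max_K\kappa<1$. Therefore
\[
\area(\varphi_1\Sigma)\le\area(\Sigma)-c_1, \qquad c_1=(1-\kappa_0)\,c_0/C>0 ,
\]
where $c_1$ depends neither on $n$ nor on $\Sigma$.

The surface $\varphi_1\Sigma$ spans $\varphi_1\Gamma_n$.
The difference $\varphi_1\Gamma_n-\Gamma_n$ consists of the orbit pieces over $[t_n,t_n+1]$ and $[t_{n+1},t_{n+1}+1]$ and of the arcs $I_n$ and $\varphi_1I_n$.
It is the boundary of the strip $\Pi_n=\{\varphi_t(z)\mid0\le t\le1,\ z\in I_n\}$.
Thus $\varphi_1\Sigma$, together with the suitably oriented strip, spans $\Gamma_n$.
Taking the infimum over $\Sigma$, we obtain
\[
a_n\le a_n-c_1+\area(\Pi_n).
\]
Since $I_n$ shrinks to the point $y$, we have $\area(\Pi_n)\to0$. This is a contradiction.
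\end{proof}

\subsubsection{Limit sets that meet the interior} \label{sec:interior}

Let $\omega$ be the limit set of a solution in $\Delta$. It is compact and connected.
Assume that $\omega$ contains an interior point $y$.
Then the solution enters the interior and stays there, so all interior points of $\omega$ are equilibria by Lemma~\ref{lem:dulac}.
We show that $\omega=\{y\}$.

Otherwise, every neighbourhood of $y$ contains a connected subset $E$ of $\omega$ with $y\in E$ and $E\ne\{y\}$.
In particular, $y$ is not an isolated equilibrium, and $0$ is an eigenvalue at $y$.
By Corollary~\ref{cor:local}, the other two eigenvalues have negative real part.
A local center manifold at $y$ is therefore an arc, and it contains all equilibria near $y$.
Hence $E$ is a non-degenerate subarc if the neighbourhood is small.

Let $y'$ be a point of $E$ other than an endpoint.
The eigenvalues at $y'$ are of the same type, and a local center manifold at $y'$ consists of equilibria.
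By the reduction principle, an equilibrium without unstable eigenvalues is Lyapunov stable if it is stable on its center manifold~\cite{carr:1981}.
So $y'$ is Lyapunov stable.
But a limit set which contains a Lyapunov stable equilibrium consists of this point alone. This contradicts $y\ne y'$.

\subsubsection{Limit sets in the boundary}

Call $S\in\cS$ {\em closed} if $\mu_{ij}=0$ for all $i\in S$ and $j\notin S$.
Let $\mathcal B$ be the union of the vertices and edges of $\Delta$ spanned by closed sets.
On each of them $D=0$, and each is forward invariant.

We claim that a boundary point of the form $y=x(1)$, where $x(t)$, $t\ge0$, is a solution in $\Delta$, lies in $\mathcal B$.
If $k$ and $l$ are the two neighbours of $i$, then
\[
\dot x_i=g_i(x)\,x_i+\sum_{j\ne i}\mu_{ji}x_j+r\,x_kx_l
\]
with a polynomial $g_i$.
If $y_i=0$, variation of constants shows that the last two terms vanish on $[0,1]$.
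Thus no mutation leads out of the support of $y$.
Further, if the support contains one of the pairs $\{1,4\}$, $\{2,3\}$, then it contains the other one too, which is impossible on the boundary.
Hence the support is a closed member of $\cS$, and the claim is proved.

Limit sets are invariant, so a limit set without interior points lies in $\mathcal B$.
Next, we construct a continuous function $V$ on $\mathcal B$ which increases strictly along non-constant solutions.
\begin{enumerate}[$\bullet$]
\item
Assume that some $\mu_{ij}$ is positive.
One of the two pairs in $\cS$ that contain $i$ does not contain $j$, so it is not closed.
The four pairs in $\cS$ span a circle, and hence $\mathcal B$ is a disjoint union of arcs and points.
On each arc, we let $V$ be the integral of the velocity with respect to arc length.
\item
Assume that all $\mu_{ij}$ vanish. Let $V(x)=\sum_iw_ix_i-\frac12\sum_Sh_Sx_S^2$.
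Then $\partial_iV=W_i$, and on $\mathcal B$ we have $\dot V=\sum_ix_i(W_i-\overline W)^2$.
\end{enumerate}
In particular, $\mathcal B$ contains no non-constant periodic solution.
Together with Subsection~\ref{sec:interior}, this proves Theorem~\ref{thm:conv}~(i).

Now assume that no edge consists of equilibria.
Since the vector field is polynomial, $\mathcal B$ contains only finitely many equilibria.
We use two standard facts, see~\cite[Sections 5 and 6]{benaim:1999}.
First, the limit set of a precompact orbit is internally chain transitive.
Second, if a semiflow on a compact space has finitely many equilibria and a continuous function that is strictly monotone along all other solutions,
then every internally chain transitive set consists of equilibria.
Hence a limit set in $\mathcal B$ is a connected set of equilibria, that is, a single point.
This completes the proof of Theorem~\ref{thm:conv}.

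\subsection{The continent-island model: Theorem~\ref{thm:ci}}

In the coordinates $(p,q,x_1)$, the ODE~\eqref{ci} reads
\begin{align}
\dot p&=(w_2-m-\overline w)\,p+\be x_1, \nonumber\\
\dot q&=(w_3-m-\overline w)\,q+\al x_1, \label{pq}\\
\dot x_1&=(w_1-r-m-\overline w)\,x_1+r\,pq, \nonumber
\end{align}
where $\overline w=w_2p+w_3q+\eps x_1$.

\subsubsection{Interior equilibria}

Let $y=x_1/p$, $z=x_1/q$, and $g=pq/x_1$. Then
\[
x_1=gyz, \qquad x_2=gz(1-y), \qquad x_3=gy(1-z), \qquad x_4=1-g+g(1-y)(1-z).
\]
Since $w_2=\al-\eps$ and $w_3=\be-\eps$, we have $\overline w=g(\be y+\al z)-\eps(1-x_4)$, and \eqref{pq} becomes
\begin{align}
\dot y/y&=\be(1-y)-r(1-g), \nonumber\\
\dot z/z&=\al(1-z)-r(1-g), \label{yzg}\\
\dot g/g&=(1-g)(\be y+\al z+r)-\eps x_4-m. \nonumber
\end{align}
The first two right-hand sides vanish exactly on the curve
\[
y=1-u/\be, \qquad z=1-u/\al, \qquad g=1-u/r ,
\]
which lies in the interior of $\Delta$ if and only if $0<u<u_0$.
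Using $w_1=\al+\be-\eps$, we find that the third right-hand side equals $\Phi(u)-m$ on this curve.
This gives the bijection in~(i).

Next, we show that $\Phi$ is unimodal. We have
\[
r\,\Phi'(u)=N-\frac{\eps}{\al\be}\,Q, \qquad N=\al+\be+r-4u, \qquad Q=\al\be+2ru-3u^2 .
\]
For $0<u<u_0$, the numbers $X=\al-u$, $Y=\be-u$, and $Z=r-u$ are positive. Hence
\[
Q=XY+u(X+Y+2Z)>0
\]
and
\[
NQ'-N'Q=4XY+2Z(X+Y)+2Z^2+2uZ+4u^2>0 .
\]
Thus $N/Q$ is strictly decreasing.
Consequently, $\Phi'$ has at most one zero in $(0,u_0)$, and it changes sign from $+$ to $-$ there.
Since $\Phi(0)=0<m$, we obtain~(i), and the solutions of $\Phi(u)=m$ are as follows:
\begin{enumerate}[$\bullet$]
\item one solution with $\Phi'>0$, if $m<m_0$,
\item one solution with $\Phi'>0$ and one with $\Phi'<0$, if $m_0<m<m_1$,
\item no solution, if $m>m_1$.
\end{enumerate}

In the coordinates $(\log y,\log z,\log g)$, the first two rows of the Jacobian matrix of~\eqref{yzg} are $(-\be y,0,rg)$ and $(0,-\al z,rg)$.
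The Schur complement of the upper left block is the derivative of $\Phi(u)$ with respect to $\log g$. Hence
\[
\det J=-\al\be\,r\,yzg\,\Phi'(u).
\]
By Corollary~\ref{cor:local}, the equilibrium is a sink if $\Phi'(u)>0$ and a saddle if $\Phi'(u)<0$.
In view of Theorem~\ref{thm:conv}, statement~(iv) is proved, and it remains to examine the boundary equilibria.

\subsubsection{Boundary equilibria}

The set $\mathcal B$ consists of the two edges $p=0$ and $q=0$. The equilibria in it are
\begin{enumerate}[$\bullet$]
\item the vertex $e_4$,
\item the point $E_B$ with $p=0$ and $q=q^*=1-m/w_3$, if $m<w_3$,
\item the point $E_A$ with $q=0$ and $p=p^*=1-m/w_2$, if $m<w_2$.
\end{enumerate}
By~\eqref{pq}, the eigenvalues at $e_4$ are $w_2-m$, $w_3-m$, and $w_1-r-m$.
At $E_B$, the eigenvalue along the edge is $m-w_3<0$.
The transversal variables $(p,x_1)$ at $E_B$ and $(q,x_1)$ at $E_A$ satisfy linear systems whose coefficient matrices, at these equilibria, are
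\[
M_B=\begin{pmatrix}\al-\be&\be\\ rq^*&\al-r\end{pmatrix}
\quad\text{and}\quad
M_A=\begin{pmatrix}\be-\al&\al\\ rp^*&\be-r\end{pmatrix}.
\]
Both have positive off-diagonal entries. If $r>\al$, then \eqref{thresholds} yields
\begin{equation} \label{detM}
\det M_B=\frac{\be r}{w_3}\,(m-m_0).
\end{equation}

Assume $m<m_0$. We show that no interior solution converges to the boundary.

Suppose that one converges to $e_4$, so that $\overline w\to0$.
If $r\le\al$, then $m<w_1-r$, and $x_1$ eventually grows exponentially by~\eqref{pq}, a contradiction.
If $r>\al$, then $m_0>0$ implies $w_3>0$.
Further, $\be r-\al(\be+r-\al)=(\be-\al)(r-\al)\ge0$ implies $m_0\le w_3$.
Hence $m<w_3$, and now $q$ eventually grows exponentially, again a contradiction.

The matrix $M_A$ has a non-negative diagonal entry, so its Perron eigenvalue is positive.
The same holds for $M_B$ if $r\le\al$, and for $r>\al$ it follows from~\eqref{detM}.
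Suppose that an interior solution converges to $E_A$ or $E_B$.
Pair its transversal variables with the positive left Perron eigenvector of the corresponding matrix.
The result is positive and tends to zero, but it eventually grows exponentially.
This is impossible, and (ii) follows from Theorem~\ref{thm:conv}.

Finally, assume $m>m_0$.
If $m>w_3$, then also $m>w_2$ and $m>w_1-r$.
Indeed, $w_1-r=m_0$ for $r\le\al$, and $w_1-r<w_3$ for $r>\al$. Hence $e_4$ is a sink.
If $m<w_3$, then $r>\al$, since otherwise $m_0=w_1-r\ge w_3$.
In this case, $M_B$ has negative trace and, by~\eqref{detM}, positive determinant. Hence $E_B$ is a sink.
This proves~(iii) and completes the proof of Theorem~\ref{thm:ci}.

\end{document}
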